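\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator*{\opt}{opt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{One-Clock Energy Timed Games Are Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an energy timed game, one player tries to keep a resource from running out and the other tries to exhaust it. Bouyer, Fahrenberg, Larsen, Markey, and Srba introduced these games in 2008. They left open whether the games can be solved when there is a single clock, either with unlimited storage or with a finite capacity (a weak upper bound). We show that both problems are decidable. Without a capacity the winner can be found in exponential time, and with a capacity the problem is NEXPTIME-complete. The upper bounds build on the sweep-line algorithm and the potential function that Hansen, Ibsen-Jensen, and Miltersen devised for priced timed games.
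\end{abstract}

\section{Introduction}

Energy timed games \cite{BFLMS08} model a controller that must operate forever on a battery, in real time and against an uncontrollable environment. They differ from priced timed games in that the accumulated weight is constrained at every moment of the play.

\para{Informal description of energy timed games.} The game is played on a graph with $n$ states and $m$ actions, and each state belongs to Player 1 or Player 2. The owner of the current state chooses how long to wait and which action to take. Waiting consumes energy at the \emph{rate} of the state, and an action consumes its \emph{cost}. Both may be negative, in which case energy is gained. There is one clock. Each action is available during an interval of clock values, and some actions reset the clock. The battery may have a \emph{capacity} $W$, and energy gained beyond $W$ is discarded. Player 1 loses if the energy ever becomes negative. As is customary for one-clock games \cite{HIM13,MPR25}, the clock is bounded by a constant $M$.

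\para{Winning sets and credits.} The \emph{credit} $v_k(x)$ is the infimum of the energies with which Player 1 wins from state $k$ at clock value $x$. It need not be attained. The \emph{energy problem} asks whether Player 1 wins from a given state, clock value and energy. We solve it exactly, including when the given energy equals the credit.

\para{Example.} Let $a$ and $b$ be states of Player 1 with rates $3$ and $1$. The only action of $a$ is available at time $10$ and ends the game at no cost, so $v_a(x)=3(10-x)$. State $b$ can move to $a$ at any time and gain $30$, so $v_b=0$ on $[0,10]$. Now impose the capacity $12$. Then $a$ is lost before time $6$, and $v_b(x)=6-x$ for $x<6$. The capacity has turned an energy level into a time constraint. In a game with cycles, such constraints generate further ones. Section~\ref{sec:hard} gives games in which this continues periodically for as long as the clock allows.

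\subsection{Contributions}
Let $R\ge1$ bound the absolute values of the rates. All numbers are written in binary.
\begin{enumerate}
\item \emph{Decidability.} With or without a capacity, the winning set of a one-clock game is bounded by at most $(1+RM)m^{O(1)}2^{O(n)}$ line segments per state. It is computable, and the energy problem is in NEXPTIME.
\item \emph{An exponential time algorithm for games without a capacity.} It computes the credits and solves the energy problem.
\item \emph{A matching lower bound for games with a capacity.} The energy problem is NEXPTIME-hard, even when the capacity, the rates and the costs are bounded by a constant and all intervals are closed.
\end{enumerate}
The method is that of Hansen, Ibsen-Jensen, and Miltersen \cite{HIM13}. They sweep the clock backwards, find the slopes of the value functions by solving a finite game, and bound the number of event points by a potential that ignores the numerical values. We extend this to negative weights, which handles games without a capacity. With a capacity, no bound in terms of $n$ alone exists. Our main observation is that a capacity only acts at integer energy levels. The potential still works in a short time window, provided that it only counts the states whose credit is about to rise to an integer.

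\subsection{History of problem and related research}

Bouyer, Fahrenberg, Larsen, Markey, and Srba \cite{BFLMS08} considered a lower bound on the energy, either alone, with a weak upper bound, or with a hard upper bound that may not be exceeded. For one clock and no action costs, they solved the one-player versions of the first two problems in polynomial time, and they proved the two-player version of the third undecidable. The two-player versions of the first two were left open. To our knowledge they have remained so, even without action costs. One-player games with action costs were treated in \cite{BFLM10}. With several clocks, the problem is undecidable for two players \cite{BCR14} and even for one \cite{BLM14}. Without clocks it is equivalent to solving mean-payoff games \cite{BFLMS08}, for which a quasipolynomial algorithm was recently given \cite{OAI26}.

One-clock priced timed games with non-negative weights were solved in \cite{BLMR06}, and in time $m12^nn^{O(1)}$ in \cite{HIM13}. Negative weights were handled by Brihaye \emph{et al.} \cite{BGHLM22} and by Monmege, Parreaux, and Reynier \cite{MPR25}. These works constrain only the final cost of a play. Fearnley, Ibsen-Jensen, and Savani \cite{FIS20} proved PSPACE-hardness for acyclic games with non-negative weights. In such games the value equals the credit, so computing credits is PSPACE-hard already without a capacity.

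We borrow several other ideas. Kozachinskiy \cite{Koz21} used a potential like that of \cite{HIM13} for untimed discounted and energy games. Nested bisection for monotone fixed points appears in \cite{DQY11}. Our lower bound combines the hardness of least fixed points \cite{EPRY20}, the Cantor set encoding of \cite{SS95}, and the simulation of subtraction relative to a common offset, as in \cite{BKNPS19,FIS20}.

\subsection{Organization of paper}
We add one feature at a time. Section~\ref{sec:rate} treats the finite games that determine slopes, and Section~\ref{sec:wait} adds time. Section~\ref{sec:energy} adds energy, intervals and resets, and Section~\ref{sec:cap} adds the capacity. Section~\ref{sec:hard} contains the lower bound. Contribution 1 is Theorems~\ref{thm:cap} and~\ref{thm:nexp}, contribution 2 is Theorem~\ref{thm:exp}, and contribution 3 is Theorem~\ref{thm:hard}.

\section{Rate games}\label{sec:rate}

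Fix a finite set $\Sigma\subset\R$ of rates with $0\in\Sigma$, and a set of $N$ nodes, each of type Min or Max.

\para{Formal definition of rate games.} In a \emph{rate game}, every node has a non-empty set of \emph{options}. An option is an \emph{arc} to a node or an \emph{exit} with a rate in $\Sigma$. A \emph{trap} is a non-empty set $Z$ of nodes in which every Min node has an arc into $Z$, and all options of every Max node are arcs into $Z$.

\para{Labels.} A \emph{label} is a pair $(b,\ell)$ of a rate $b\in\Sigma$ and a length $\ell\geq1$. We write $(b,\ell)\succ(b',\ell')$ if $b>b'$, or if $b=b'$ and $\ell<\ell'$. Given labels on the nodes, an exit of rate $r$ \emph{offers} $(r,1)$, and an arc to a node labelled $(b,\ell)$ offers $(b,\ell+1)$. A labelling \emph{solves} the game if every Max node carries its largest offer and every Min node its smallest. For each node we fix one option that offers its label, and call it \emph{chosen}.

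\begin{lemma}\label{lem:label}
A rate game without traps has a solution, which can be found in polynomial time.
\end{lemma}
\begin{proof}
We use the variant of Dijkstra's algorithm from \cite{KBB08}. An unlabelled Max node with a known offer proposes its largest known offer. An unlabelled Min node whose offers are all known proposes the smallest. Repeatedly accept the largest proposal. Labels are assigned in non-increasing order, so an offer that a labelled Max node learns later is smaller than its label. If no proposal is left, the unlabelled nodes form a trap, so there are none.
\end{proof}

\para{The potential.} A labelling of some of the nodes is \emph{gapless} if it uses $(b,\ell)$ whenever it uses $(b,\ell+1)$. Solutions are gapless. Let $\lambda\neq\lambda'$ be two labellings, and let $\mu$ be the largest label that they give to different sets of nodes. We say that $\lambda'$ \emph{advances} $\lambda$ if
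\begin{itemize}
\item[(i)] every Max node with label $\mu$ in $\lambda$ has label $\mu$ in $\lambda'$, and
\item[(ii)] every Min node with label $\mu$ in $\lambda'$ has label $\mu$ in $\lambda$.
\end{itemize}
The next lemma is the counting argument of \cite{HIM13}, with the players exchanged.

\begin{lemma}\label{lem:pot}
A sequence of gapless labellings, each advancing its predecessor, has length at most $2^{|\Sigma|}7^N$.
\end{lemma}
\begin{proof}
For each label, take the number of Max nodes minus the number of Min nodes carrying it. List these numbers from the largest label down. By (i) and (ii), this vector increases lexicographically at each step.

To encode the vector, record which rates are used and go through the labelled nodes in decreasing order of labels. For each node record its type, and whether it repeats the previous label, increases the length by one, or starts the next rate. There are at most $2^{|\Sigma|}\sum_{i\le N}6^i\le2^{|\Sigma|}7^N$ encodings.
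\end{proof}

\begin{lemma}\label{lem:adv}
Let $\lambda\ne\lambda'$ solve two rate games on the same nodes. If the options chosen in the first game are present in the second, then $\lambda'$ advances $\lambda$.
\end{lemma}
\begin{proof}
Let a Max node $p$ have $\lambda(p)=\mu$. Its chosen option is an exit or leads to a node with a larger label, which has not changed. So the option still offers $\mu$, and $\lambda'(p)\succeq\mu$. Equality holds because labels above $\mu$ have not changed.

Let a Min node $p$ have $\lambda'(p)=\mu$. Its old chosen option now offers at least $\mu$. So it is an exit or leads to a node whose new label exceeds $\mu$. In both cases its offer has not changed. Hence $\lambda(p)\succeq\mu$, and again equality holds.
\end{proof}

\section{Waiting systems}\label{sec:wait}

\para{Formal definition of waiting systems.} A \emph{waiting system} has $N$ nodes of type Min or Max. We write $\opt$ for $\inf$ or $\sup$ according to the type. Each node has finitely many \emph{edges} $(c,q)$, where $c\in\R$ and $q$ is a node or $\perp$. Edges to $\perp$ may also have $c=\infty$. Some nodes are \emph{waiting}. A waiting node $p$ has a rate $r_p\in\Sigma\subseteq[-R,R]$ and an \emph{end value} $\beta_p\in[-\infty,\infty]$.

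The unknowns are functions $f_p:(0,D)\to[-\infty,\infty]$ of the remaining time $\theta$. Put $f_\perp=0$ and $E_p(\theta)=\opt_{(c,q)}(c+f_q(\theta))$. The equations are $f_p=E_p$ if $p$ is not waiting, and otherwise
\[
f_p(\theta)=\opt\big(\{\beta_p+r_p\theta\}\cup\{r_p(\theta-\theta')+E_p(\theta') : 0<\theta'\le\theta\}\big).
\]
The \emph{static system} has numbers as unknowns, and the equation of a waiting node is $g_p=\opt(\beta_p,E_p)$. Both systems are monotone. By Tarski's theorem each has a least solution, which lies below every vector that is at least its own right-hand side. We assume that the least static solution $g$ has no entry $-\infty$.

\begin{lemma}\label{lem:start}
Every solution $w$ satisfies $w_p(\theta)\ge g_p-R\theta$.
\end{lemma}
\begin{proof}
Let $u_p=\inf_\theta(w_p(\theta)+R\theta)$. After adding $R\theta$, each term in the equation of $w_p(\theta)$ is at least $\beta_p$ or at least $c+u_q$ for the edge concerned, because $r_p\geq-R$. So $u$ is at least its static right-hand side, and $u\ge g$.
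\end{proof}

Nodes with $g_p=\infty$ are therefore infinite throughout. We delete them, along with the edges into them and the edges of infinite cost. No remaining Max node loses an edge.

\subsection{Solving waiting systems}

\para{The sweep.} Start with $\theta_0=0$ and $f(0)=g$. Call an edge $(c,q)$ of $p$ \emph{tight} if $f_p=c+f_q$. At time $\theta_i$, form the following rate game. Tight edges between nodes are arcs, tight edges to $\perp$ are exits of rate $0$, and each waiting node $p$ has an exit of rate $r_p$. Solve it, and let $(b_p,\ell_p)$ be the label of $p$. Extend every $f_p$ with slope $b_p$ until an edge that was not tight becomes tight. This is the next \emph{event point} $\theta_{i+1}$. Stop at $D$.

Chosen edges join nodes of equal slope, so they stay tight. The inequalities $f_p\le E_p$ for Min nodes and $f_p\ge E_p$ for Max nodes are preserved.

\begin{lemma}\label{lem:notrap}
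None of the rate games of the sweep has a trap.
\end{lemma}
\begin{proof}
Suppose that $Z$ is a trap at $\theta_0$. Lowering $g$ slightly on $Z$ gives a vector that is at least its static right-hand side. This contradicts the minimality of $g$.

Suppose that $Z$ is a trap at $\theta_{i+1}$, and consider the labels found at $\theta_i$. The chosen option of a Max node in $Z$ is still present. So it is an arc into $Z$, to a node with the same slope and a smaller length. A Min node in $Z$ has a tight edge into $Z$. If that edge has just become tight, its head has a smaller slope. Otherwise it was tight throughout, and its head has the same slope and a smaller length. This gives an infinite descent in $Z$.
\end{proof}

\subsection{Bounding the number of event points}

\begin{theorem}\label{thm:sweep}
The sweep ends after at most $2^{|\Sigma|}7^N$ steps and computes the least solution.
\end{theorem}
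\begin{proof}
An edge that becomes tight at an event point has a head with a strictly better slope for its owner. So the labels change. By Lemma~\ref{lem:adv} they advance, and Lemma~\ref{lem:pot} gives the bound.

The result $f$ is continuous, and it satisfies the equations of the non-waiting nodes. For a waiting Min node, $f_p-r_p\theta$ starts at $\min(\beta_p,E_p(0))$, is non-increasing, is at most $E_p-r_p\theta$, and decreases only while $f_p=E_p$. So it is the required running infimum. Max nodes are symmetric. Thus $f$ is a solution.

Let $w$ be any solution, and suppose that $w\ge f$ before $\theta_i$. Fix $\bar\theta<\theta_{i+1}$ and work on the interval from $\theta_i$ to $\bar\theta$. There, the edges that are not tight at $\theta_i$ have slack at least some $\sigma>0$. The supremum $\Delta$ of $f-w$ over all nodes on this interval is less than $\infty$ by Lemma~\ref{lem:start}. We show that $f_p-w_p\le\Delta':=\max(0,\Delta-\sigma)$, by induction from the largest label down.

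For a Max node whose chosen option is an edge, this follows from the induction hypothesis. If the chosen option is waiting, then $w_p-r_p\theta$ is non-decreasing, which gives $w_p\ge f_p$. Here we use $w\ge f$ before $\theta_i$, or Lemma~\ref{lem:start} if $i=0$.

For a Min node, consider a term of its equation evaluated at $w$. The term of the end value, and the terms with $\theta'<\theta_i$, are at least $f_p(\theta)$. An edge that is tight at $\theta_i$ leads to $\perp$ or to a larger label, so its terms are at least $f_p(\theta)-\Delta'$. All other terms are at least $f_p(\theta)+\sigma-\Delta$.

Hence $\Delta\le\Delta'$, so $\Delta\le0$. By induction on $i$, we get $w\ge f$.
\end{proof}

\section{Energy timed games}\label{sec:energy}

\para{Formal definition of energy timed games.} A game has a set $S=S_1\cup S_2$ of $n$ states, $m$ actions, and a capacity $W\in\mathbb N\cup\{\infty\}$. State $k$ has an integer rate $r_k$. Action $j$ belongs to one state. It has an integer cost $c_j$, a destination $d(j)\in S\cup\{\perp\}$, and an interval $I_j\subseteq[0,M]$ with integer endpoints, each open or closed. Some actions are \emph{resets}, and those with $d(j)=\perp$ are \emph{terminal}. From now on, $\Sigma$ consists of $0$ and the rates.

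\para{Playing the game.} A \emph{configuration} is a triple $(k,x,e)$ with $x\in[0,M]$ and $0\le e\le W$. A \emph{move} $(j,x')$ consists of an action of $k$ and a departure time $x'\in I_j$ with $x'\ge x$. It is chosen by the owner of $k$, and it produces the energies
\[
e_1=\min(W,\,e-r_k(x'-x)),\qquad e_2=\min(W,\,e_1-c_j).
\]
The move \emph{fails}, and Player 1 loses, if $e_1<0$ or $e_2<0$. Otherwise play continues from $(d(j),x'_j,e_2)$, where $x'_j=0$ for a reset and $x'_j=x'$ otherwise. Player 1 wins if $\perp$ is reached or the play is infinite. A player who has no move loses.

In the proofs we also allow real endpoints, terminal actions with costs in $\R\cup\{\infty\}$, and \emph{strict} terminal actions, which also fail if $e_1=c_j$.

\para{Invariants.} A set $X$ of configurations is an \emph{invariant} if some move from each Player 1 configuration in $X$, and every move from each Player 2 configuration in $X$, leads without failing to $X$ or to $\perp$. The winning set $\Win$ of Player 1 is the largest invariant. It is upward closed in the energy. We put $v_k(x)=\inf\{e:(k,x,e)\in\Win\}$.

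\para{Descriptions.} A \emph{description with $K$ cells} partitions $[0,M]$ into $K$ points and open intervals. For each state and cell it gives one of the conditions ``false'', $e\ge\alpha-bx$, or $e>\alpha-bx$, with $\alpha\in\R$ and $b\in\Sigma$.

\para{Games without a capacity.} For the rest of this section, $W=\infty$. Player 1 plays the role of Min, and $v_\perp=0$.

\begin{lemma}\label{lem:bellman}
The credits are the least solution of
\[
v_k(x)=\max(0,U_k(x)),\qquad U_k(x)=\opt_{(j,x')}\Big[r_k(x'-x)+\max\big(0,\,c_j+v_{d(j)}(x'_j)\big)\Big].
\]
\end{lemma}
\begin{proof}
As $\Win$ is an invariant, $v$ is at least its right-hand side. If $u$ is at least its right-hand side, then $\{(k,x,e):e>u_k(x)\}$ is an invariant, so $v\le u$.
\end{proof}

\para{The waiting system of an interval.} Let $a<b$ be consecutive points among $0$, $M$ and the endpoints, and put $\theta=b-x$. Freeze the credits outside $(a,b)$ at their true values. This does not change the least solution on $(a,b)$. The equations there form a waiting system with four nodes per state $k$:
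\begin{itemize}
\item $k^1$ is a Max node, with edges of cost $0$ to $\perp$ and to $k^2$. It computes $v_k$.
\item $k^2$ has the type of $k$ and is waiting, with rate $r_k$ and end value $U_k(b)$. It has an edge of cost $0$ to $k^3$, and it computes $U_k$.
\item $k^3$ is a Max node, with edges of cost $0$ to $\perp$ and to $k^4$.
\item $k^4$ has the type of $k$, and one edge for each action $j$ of $k$ that is available in $(a,b)$. The edge is $(c_j,\perp)$ if $j$ is terminal, $(c_j+v_{d(j)}(0),\perp)$ if $j$ is a reset, and $(c_j,d(j)^1)$ otherwise.
\end{itemize}
We omit $k^3$ and $k^4$ if no action of $k$ is available in $(a,b)$. We also omit $k^2$ if $k\in S_2$ has no move at all from $(a,b)$. The static solution then has no entry $-\infty$. By Theorem~\ref{thm:sweep}, the functions $v_k$ and $U_k$ are affine or infinite on each of $2^{O(n)}$ pieces of $(a,b)$.

\begin{theorem}\label{thm:nocap}
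Let $W=\infty$. Suppose that there are $K$ endpoints, counting $0$ and $M$, and that at most $m$ actions are available at any time. Then $\Win$ has a description with $Km2^{O(n)}$ cells. Given the pieces of $v$ and $U$, it can be computed in time polynomial in their size and that of the game.
\end{theorem}
\begin{proof}
Refine the pieces so that every function $c_j+v_{d(j)}(x_j)$ has constant sign on each cell in $I_j$. The sign of $U_k$ is already constant on each cell, since $\max(0,U_k)$ is affine there. It remains to decide the configurations with $e=v_k(x)<\infty$.

If $U_k(x)<0$, then Player 1 wins, since the energy can be kept strictly above the credit after the next move. Otherwise $e=U_k(x)$. Call a move \emph{optimal} if it attains $U_k(x)$. Any other move leaves the energy strictly on the wrong side of the credit for the player who makes it, or fails if that player is Player 1. So it loses for that player. An optimal move with $c_j+v_{d(j)}(x'_j)<0$ wins for Player 1. Any other optimal move ends the game, with a winner determined by strictness, or arrives with energy equal to the credit. We thus have a safety game on pairs $(k,x)$.

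We claim that the set of pairs (action, cell of departure) of the optimal moves depends only on $k$ and the cell $C$ of $x$. Put $\Phi(x)=U_k(x)+r_kx$ and $\psi_j(x')=r_kx'+\max(0,c_j+v_{d(j)}(x'_j))$. Then $\Phi(x)$ is the optimum of $\psi_j(x')$ over the moves with $x'\ge x$. If $C$ is open, each finite $\psi_j$ with $C\subseteq I_j$ is affine on $C$ and lies on one side of the affine function $\Phi$. So they agree on all of $C$ or nowhere on it. If $\Phi$ is constant on $C$, the claim follows. If not, then no optimal move has $x'>x$, as that would make $\Phi$ constant on $[x,x']$. The claim follows again.

The safety game therefore reduces to a finite game on pairs of a state and a cell.
\end{proof}

\begin{theorem}\label{thm:exp}
If $W=\infty$, the credits and the winning set can be computed in exponential time.
\end{theorem}
\begin{proof}
For $z\in[0,\infty]^n$, replace every reset $j$ by a terminal action of cost $c_j+z_{d(j)}$. Let $F(z)$ be the vector of credits at clock $0$ in the resulting game. By Lemma~\ref{lem:bellman}, $F$ is monotone, $F(z+t\mathbf 1)\le F(z)+t\mathbf 1$ for $t\ge0$, and $v(0)$ is the least fixed point of $F$. In particular, once the set of infinite coordinates of $z$ is fixed, each $F_k$ is continuous or identically $\infty$.

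We evaluate $F$ from right to left. On an open interval we run the sweep. At an endpoint $b$ we solve the static system of the actions available at $b$. Its end values are the limits $U_k(b^+)$, or the optimum of the empty set if $b=M$. A static system is solved by trying every way of selecting one term in each Min equation, solving the resulting longest path problem, and taking the pointwise minimum.

This takes exponentially many steps. Every number computed is an affine function of $z$, and the computation branches by comparing such numbers. Each event point and each static system adds polynomially many bits to the coefficients, written over a common denominator. So the coefficients have at most $B=2^{\mathrm{poly}}$ bits.

Fix $z_{i+1},\dots,z_n$, with $s$ bits in total. Let $z^*$ be the least fixed point in the first $i$ coordinates, and fix its infinite coordinates. On the closure of the polyhedron of inputs that branch like $z^*$, the map $F$ is affine, by continuity. Add the constraints $z_k\ge0$ and $F_k(z)\le z_k$ for the free coordinates. Then $z^*$ is the least point of the resulting polyhedron, hence a vertex. So it has $n^{O(1)}(B+s)$ bits \cite{Sch86}.

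We compute $z^*$ by recursion on $i$. Let $h(t)$ be the value of $F_i$ when $z_i=t$ and the first $i-1$ coordinates are at their least fixed point. Then $z_i^*$ is the least $t$ with $h(t)\le t$. Since $h(t+t')\le h(t)+t'$ for $t'\ge0$, the set of such $t$ is upward closed. Bisection followed by rational reconstruction \cite{Sch86} finds $z_i^*$, or shows that it is $\infty$. The number and the size of the queries are linear in the bound on its size.

Over $n$ levels, all numbers have $Bn^{O(n)}$ bits, and $F$ is evaluated $(Bn^{O(n)})^n$ times. One more sweep with $z=v(0)$ gives all credits, and Theorem~\ref{thm:nocap} gives $\Win$.
\end{proof}

\section{Energy timed games with a capacity}\label{sec:cap}

Now let $W<\infty$. We prove that $\Win$ has a small description. The argument is not constructive, and the algorithm will guess a description.

Whether a reset leads to $\Win$ is an upward closed condition on the energy $e_1$. Replace each reset by a terminal action, strict if necessary, that expresses this condition. This does not change $\Win$. So we may assume that there are no resets. All non-terminal actions still have integer costs.

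\subsection{Removing the capacity}

State $k$ is \emph{alive} at $x$ if $(k,x,W)\in\Win$. A state of Player 2 that is alive at $x$ is alive at all larger clock values. Action $j$ is \emph{safe} at $x\in I_j$ for a set $X$ if taking it at $x$ with $e_1=W$, under the capacity, leads without failing to $X$ or $\perp$. Let $L_j$ be the set of times at which $j$ is safe for $\Win$.

For sets $B_j\subseteq I_j$, let $G[B]$ be the game \emph{without} a capacity in which $j$ is replaced on $I_j\setminus B_j$ by a terminal action of cost $\infty$. Let $\Win[B]$ be its winning set.

\begin{lemma}\label{lem:remove}
Suppose that $B_j\supseteq L_j$ for all $j$. Then $\Win\subseteq\Win[B]$. Let $Y$ be an interval that contains $M$, and suppose that every $j$ is safe for $\Win[B]$ throughout $B_j\cap Y$. Then on $Y$ we have $\Win=\Win[B]\cap\{e\le W\}$ and $L_j=B_j$.
\end{lemma}
\begin{proof}
A move into $\Win$ departs at a time in $L_j$, and removing the capacity only increases the energy. So the upward closure of $\Win$ is an invariant of $G[B]$.

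Conversely, take a move that starts at a time in $Y$ with $e\le W$ and leads to $\Win[B]$ or $\perp$ in $G[B]$. It departs at a time in $B_j$. If no energy is discarded under the capacity, it has the same result in both games. Otherwise its result is that of taking $j$ with $e_1=W$, which is in $\Win[B]$ or is $\perp$, by assumption. So the part of $\Win[B]$ over $Y$ with $e\le W$ is an invariant under the capacity. The equality $L_j=B_j$ on $Y$ follows.
\end{proof}

Call an interval $Y\ni M$ \emph{tame} if every $L_j\cap Y$ is a finite union of intervals. On a tame interval, Lemma~\ref{lem:remove} with $B=L$ shows that $\Win$ is the winning set of a game of Section~\ref{sec:energy}, cut off at $W$. In particular, the credits are piecewise affine there, with slopes at most $R$ in absolute value.

\begin{lemma}\label{lem:extend}
If $[y,M]$ is tame and $y>0$, then $(y-\varepsilon,M]$ is tame for some $\varepsilon>0$.
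\end{lemma}
\begin{proof}
Let $B_j$ agree with $L_j$ on $[y,M]$ and with $I_j$ below $y$. By Theorem~\ref{thm:nocap}, on some interval $(y-\varepsilon,y)$ each action is safe for $\Win[B]$ everywhere or nowhere. If an action that is allowed there is nowhere safe, remove this interval from $B_j$ and repeat with a smaller $\varepsilon$. Since $\Win\subseteq\Win[B]$, this preserves $B_j\supseteq L_j$. After at most $m$ removals, Lemma~\ref{lem:remove} applies to $(y-\varepsilon,M]$.
\end{proof}

\subsection{Bounding the number of crossings}

In this subsection we measure time by $\theta=M-x$. ``Before'', ``after'' and ``slope'' refer to $\theta$, so waiting decreases the time.

A \emph{window} is an open interval $J$ of length less than $1/(2(n+1)R)$, inside a tame interval, that contains no endpoint of any $I_j$. We also require that each state of Player 2 is alive everywhere or nowhere in $J$. We write $v^-$ and $v^+$ for the limits before and after a given time.

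\begin{lemma}\label{lem:jump}
Let $\theta'<\theta$ and $\theta_0$ lie in a window $J$.
\begin{itemize}
\item[(a)] If $k$ is alive at $\theta$, then $v_k(\theta)\le v_k(\theta')+R(\theta-\theta')$. A state of Player 1 is alive at $\theta$ whenever the right-hand side is less than $W$.
\item[(b)] The credit of a living state of Player 2 is continuous on $J$.
\item[(c)] If $v_k^+$ at $\theta_0$ is finite and not an integer, then $v_k^-=v_k^+$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Player 1 can wait until $\theta'$, which proves both claims for $k\in S_1$. Add to $\Win$ every $(k,\theta,e)$ such that $k$ is alive at $\theta\in J$ and $e\ge e'+R(\theta-\theta')$ for some $(k,\theta',e')\in\Win$ with $\theta'\le\theta$ in $J$. We check that the result is an invariant at the states of Player 2. If Player 2 waits until $\theta'$ or longer, the energy at $\theta'$ is at least $e'$. Suppose instead that he takes $j$ at $\theta''\in[\theta',\theta]$. Since $k$ is alive at $\theta''$, the move leads to $\Win$ or $\perp$ if any energy is discarded. Otherwise compare it with taking $j$ at $\theta'$ with energy $e'$. The move does not fail, it keeps a margin of $R(\theta''-\theta')$, and its destination is $\perp$ or is alive at $\theta''$.

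(b) Player 2 can wait, so $v_k(\theta')\le v_k(\theta)+R(\theta-\theta')$. Combine this with (a).

(c) By (a), $v_k^+\le v_k^-$. Let $Z$ be the set of states for which $v_k^+$ is finite, not an integer, and less than $v_k^-$. By (b), $Z\subseteq S_1$. For $k\in Z$, consider winning moves from $(k,\theta,e)$ as $\theta\downarrow\theta_0$ and $e\downarrow v_k^+$. Eventually these moves neither depart before $\theta_0$ nor are terminal, as either would give $v_k^-\le v_k^+$. Along a subsequence they use one action $j$, with destination $d$, and their departure energies tend to $v_k^+$.

By (a), these energies cannot be lowered by a fixed amount without losing. So $v_k^+-c_j$ does not exceed $W$, and being a non-integer it is less than $W$. For the same reason, and by (a) applied to $d$, we get $v_d^+=v_k^+-c_j$. If $v_d^-=v_d^+$, then $j$ shows that $v_k^-\le v_k^+$. Hence $d\in Z$.

Thus each $k\in Z$ has an action into $Z$ that turns the energy $\lfloor v_k^+\rfloor$ into $\lfloor v_d^+\rfloor$. Taking these actions forever without waiting wins from any time in $J$. This gives $v_k^+\le\lfloor v_k^+\rfloor$, a contradiction. So $Z$ is empty.
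\end{proof}

A \emph{crossing} is a time at which, for some $k$, the limit $v_k^-$ is an integer and $v_k$ has positive slope just before.

\begin{lemma}\label{lem:cross}
A window contains $2^{O(n)}$ crossings.
\end{lemma}
\begin{proof}
If $k\in S_2$ is alive and $r_k>0$, then $v_k$ is non-decreasing, and it rises by less than $1$ in the window. So it causes at most one crossing. Cut the window at these crossings, and let $J$ be one of the at most $n+1$ parts.

By Lemma~\ref{lem:jump}(c), a credit can only jump to an integer or to $\infty$. So modulo $1$, every finite credit on $J$ is within $R|J|$ of $0$ or of its own limit at the start of $J$. These $n+1$ closed arcs have total length less than $1$. Choose $\gamma\in(0,1)$ outside them.

Cut $J$ into open pieces that refine the pieces of the sweep for $G[L]$, and on which each credit is affine or infinite and does not pass through an integer. Let $b_k$ be the slope of $v_k$ on a piece. An action $j$ of $k$ is \emph{tight} on the piece if it is available and $v_k=c_j+v_{d(j)}<\infty$ there. Call $k$ \emph{high} on the piece if $b_k>0$ and the fractional part of $v_k$ lies in $(\gamma,1)$. Tight actions of high states lead to high states of the same slope.

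Consider the sweep's label of $k^1$, for a state with non-integer credit. The chosen options either stop at the exit of $k^2$, or follow a tight action. We count actions instead of arcs. This gives each high state a label $(b_k,\ell_k)$, with the following properties.
\begin{itemize}
\item If $k\in S_2$, then $b_k\ge r_k$. If equality holds, then $\ell_k=1$. Otherwise $\ell_k=1+\min\ell_{d(j)}$ over the tight actions.
\item If $k\in S_1$, then $b_k\le r_k$. If there is no tight action, then $b_k=r_k$ and $\ell_k=1$. Otherwise $\ell_k=1+\max\ell_{d(j)}$ over the tight actions.
\end{itemize}
The statements about slopes hold for every state with non-integer credit. We leave the states that are not high unlabelled, and the labelling is gapless.

Let $\lambda$ and $\lambda'$ be the labellings before and after a boundary $\theta_0$ between pieces. If a state is high after $\theta_0$, then $v^+$ has fractional part in $(\gamma,1)$, so $v^-=v^+$ by Lemma~\ref{lem:jump}(c). In particular, a state that causes a crossing at $\theta_0$ is high before it and not after it. So $\lambda\ne\lambda'$ at every crossing.

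We claim that $\lambda'$ advances $\lambda$ whenever they differ. Let $\mu=(b,\ell)$ be the largest label on which they differ. In (i) and (ii) it suffices to show that the other label is at least $\mu$.

(i) Let $k\in S_2$ have $\lambda(k)=\mu$. Its credit is continuous. If $\ell=1$, then $r_k=b>0$, so $k$ causes no crossing in $J$. It remains high with slope at least $b$, and $\lambda'(k)\succeq\mu$. If $\ell>1$, it has a tight action $j$ to a state $d$ with $\lambda(d)=(b,\ell-1)$. Then $\lambda'(d)=\lambda(d)$, so $v_d^-=v_d^+$. After $\theta_0$ we have $v_k\ge c_j+v_d$, with equality in the limit. So $k$ is high, and either its slope exceeds $b$ or $j$ is still tight. Hence $\lambda'(k)\succeq\mu$.

(ii) Let $k\in S_1$ have $\lambda'(k)=\mu$. Then $v_k^-=v_k^+$ and $r_k\ge b$. If $k$ has no tight action before $\theta_0$, then $\lambda(k)=(r_k,1)\succeq\mu$. Otherwise take a tight action $j$, one that determines $\ell_k$ if $k$ is high before $\theta_0$, and let $d=d(j)$. By Lemma~\ref{lem:jump}(a), $v_d^+\le v_d^-$. Just after $\theta_0$ we have $v_k\le\max(0,c_j+v_d)$, so $v_d^+=v_d^-$ and the new slope of $v_d$ is at least $b$. Thus $d\neq\perp$, and $d$ is high after $\theta_0$. If its slope equals $b$, then $j$ is still tight, and the length of $d$ is less than $\ell$. So $\lambda'(d)\succ\mu$, and therefore $\lambda(d)=\lambda'(d)$. It follows that $k$ is high before $\theta_0$, and $\lambda(k)\succeq\mu$.

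By Lemma~\ref{lem:pot}, the labelling changes at most $2^{n+1}7^n$ times in $J$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $J$ be a window without crossings, let $h$ be an integer, and let $\theta'<\theta$ be in $J$. If $(k,\theta',h)\in\Win$, then $(k,\theta,h)\in\Win$. Consequently every $L_j\cap J$ is an interval.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:jump}(a), a credit below an integer $h\le W$ can reach $h$ only at a crossing. So on $J$,
\begin{equation}\label{eq:stay}
\text{once $v_k<h$ holds, it holds at all later times.}
\end{equation}
Add to $\Win$ every $(k,\theta,e)$ with $\theta\in J$ such that $(k,\theta',h)\in\Win$ for some $\theta'\le\theta$ in $J$ and some integer $h\le e$. We show that the result is an invariant. By \eqref{eq:stay}, we may assume that $v_k(\theta')=h$.

Suppose that $r_k\le0$. Player 1 can wait until $\theta'$. If Player 2 waits until $\theta'$ or longer, the energy at $\theta'$ is at least $h$. If he takes $j$ sooner, compare with taking $j$ at $\theta'$ with energy $h$. That move leads to $\perp$ or to $\Win$ with the integer energy $\min(W,h-c_j)$, and the actual move leaves at least as much.

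Suppose that $r_k>0$. No move from $(k,\theta',h)$ with a positive delay wins for Player 1. Otherwise $v_k<h$ just before $\theta'$, contradicting \eqref{eq:stay}. So if $k\in S_1$, some action wins without delay, and Player 1 can take it at $\theta$ instead. If $k\in S_2$, then Player 2 has no move with a positive delay. As $J$ is open and contains no endpoint, he has no move from $J$ at all.

Finally, safety of $j$ is either independent of time or is the condition $(d(j),\theta,\min(W,W-c_j))\in\Win$.
\end{proof}

\begin{theorem}\label{thm:cap}
The winning set of a one-clock energy timed game has a description with $(1+RM)m^{O(1)}2^{O(n)}$ cells.
\end{theorem}
\begin{proof}
For $W=\infty$ this is Theorem~\ref{thm:nocap}. Let $W<\infty$. A tame interval splits into $O(m+n+nRM)$ windows and points. By Lemmas~\ref{lem:cross} and~\ref{lem:mono}, the sets $L_j$ have at most $K=(1+RM)m^{O(1)}2^{O(n)}$ boundary points in it. This bound does not depend on the interval.

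The interval $[M,M]$ is tame. Let $y$ be the infimum of the left ends of tame intervals. By the uniform bound, $[y,M]$ is tame, and by Lemma~\ref{lem:extend}, $y=0$. Now apply Lemma~\ref{lem:remove} with $B=L$, and Theorem~\ref{thm:nocap} to $G[L]$.
\end{proof}

\begin{theorem}\label{thm:nexp}
The energy problem for one-clock games is in NEXPTIME, and the winning set is computable.
\end{theorem}
\begin{proof}
Guess the number of cells, within the bound of Theorem~\ref{thm:cap}. Guess also the form and the slope of every condition. The cell boundaries and the intercepts $\alpha$ remain as real unknowns.

Consider the statement that the described set is an invariant of the original game and contains the given configuration. It is a formula of linear real arithmetic of exponential size, with only three nested quantified variables, namely $x$, $e$ and $x'$. Eliminating these takes time polynomial in the size of the formula \cite{FR75}. What remains is a Boolean combination of linear inequalities, whose satisfiability is in NP. Every invariant is contained in $\Win$, and $\Win$ is among the candidates. So the test is correct.

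Being the largest invariant among the finitely many forms of description is also expressible in linear real arithmetic. Hence a rational description of $\Win$ can be computed.
\end{proof}

\section{A lower bound}\label{sec:hard}

\begin{theorem}\label{thm:hard}
The energy problem is NEXPTIME-complete. It is hard already for $W=55$, rates in $[-1,6]$, costs in $[-55,55]$, and closed intervals.
\end{theorem}

The idea is that the credit $z$ needed after a reset encodes an exponentially long witness. One pass of the clock checks the witness, and it demands more than $z$ unless the check succeeds.

\para{Checking a witness stored in a real number.} Satisfiability of a 3CNF formula described by a Boolean circuit is NEXPTIME-complete \cite{PY86,Pap94}. Such a formula can be checked clause by clause, scanning the whole assignment each time. So the following problem is NEXPTIME-hard. We are given a number $T$ in binary and a Boolean circuit that updates a state vector, which is initially zero. In each step the circuit reads the next bit of a sequence $w$. It may then \emph{rewind} to the start of $w$, and it may \emph{reject}. Is there a $w$ that is not rejected within $T$ steps?

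We simulate one step by a map $\Psi$ on real variables. These are the state vector, the constants $0$ and $1$, and three variables $z$, $y$ and $\err$. Initially $y=z\in[0,1]$ and $\err=0$. The map computes $b=\min(1,\max(0,3y-1))$. It evaluates the circuit on the input $b$, using $\min$, $\max$ and $1-(\cdot)$, and obtains the new state, a rewind signal $\rho$ and a reject signal $\eta$. It then sets
\[
y\gets\max\big(\min(z,\rho),\ \min(3y-2b,\,1-\rho)\big),\qquad \err\gets\max\big(\err,\ \min(b,1-b),\ \eta\big).
\]
Let $\err(z)\ge0$ be the value of $\err$ after $T$ steps. If $w$ is not rejected, then $z=\sum_i2w_i3^{-i}$ has $\err(z)=0$. Conversely, suppose that $\err(z)=0$. Then all the bits $b$ are Boolean, so all the signals are. The bit read at a given position is the same in every scan. So these bits form a sequence that is not rejected.

\para{Making the computation monotone.} We represent a value $a$ by the two \emph{rails} $z/2+ua$ and $z/2-ua$, where the unit $u>0$ is common to all values. Initially $u=1/2$, and every rail is one of $z$, $0$ and $(z+i)/2$ with $i\in\{-1,0,1\}$.

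Negation swaps the rails. Minimum and maximum act on the rails by $\min$ and $\max$. Averaging the rails of $a$ and $a'$ represents $a+a'$ with the unit $u/2$. Averaging with the rails of $0$ converts any other value to this unit. So $\Psi$ is computed on the rails by $D\ge8$ layers of the binary gates $\min$, $\max$ and average, with $D$ and the width polynomial in the input. All rails stay in $[-1,1]$. After $T$ passes, the first rail of $\err$ is $z/2+u_T\err(z)$, where $u_T>0$.

\para{Wires and pulses.} Put $P=10D$, $H=TP+50$ and $M=H+1$. Unless stated otherwise, actions are available on $[0,M]$. A \emph{wire} is a set of states. Its \emph{signal} is the set of times $x\le H$ at which one of them is alive. The \emph{pulse} with end $\beta$ and datum $\xi\in[-1,1]$ is the interval $[\beta-50+\xi,\beta]$.

A \emph{reader} of a wire, with rate $r$ and offset $a$, is a state of Player 1 with rate $r$. It has a terminal action of cost $55-a$. It also has an action of cost $-55$, available on $[0,H]$, to each state of the wire. Its credit is $\min(55-a,\,r\,\delta(x))$, where $\delta(x)$ is the distance from $x$ to the first point of the signal at or to the right of $x$.

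\para{Gates.} A gate has the following readers.
\begin{itemize}
\item For $\max$: one for each input, with rate $3$ and offset $15$.
\item For $\min$: one for the union of the two inputs, with rate $3$ and offset $15$.
\item For the average: one with rate $2$ and offset $20$, and one with rate $6$ and offset $0$.
\end{itemize}
It also has a state $p$ of Player 2 with rate $-1$. This state has an action to each reader, whose cost is the reader's offset. The \emph{output} is a state of Player 1 with rate $3$ and one action, of cost $10$, to $p$.

In the next lemma we work in a game without resets. There, smaller clock values do not affect larger ones. So we may extend the intervals that start at $0$ to negative times, which saves us from treating pulses that are cut off at $0$.

\begin{lemma}\label{lem:gate}
Suppose that on $(y,\infty)$ both input signals consist of pulses with ends $y+P,\dots,y+iP$, where $i\ge0$ and $y+iP\le H$. Then on $(y-10,\infty)$ the output signal consists of $i$ pulses whose ends are smaller by $10$. Each datum is the gate's function of the two corresponding input data.
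\end{lemma}
\begin{proof}
Let $J(x)\le55$ be the largest sum of offset and credit among the readers. Then $v_p(x)=\sup_{x'\ge x}(J(x')-(x'-x))$. The gaps between pulses have length at least $29$. So $J=55$ just to the right of $y$ and of each pulse, and on all of $(y+iP,M]$. In particular, $v_p>45$ on $(y-10,y]$ and on $(y+iP,M]$. The output is alive at $x$ exactly when $v_p(x')+3(x'-x)\le45$ for some $x'\ge x$.

Consider the pulses with end $\beta$ and data $\xi,\xi'$. For $x\in(\beta-P,\beta]$, put $s=\beta-50-x$, and let $\xi^*$ be the gate's function of $\xi$ and $\xi'$. Write $t_+=\max(0,t)$. Then $J=\min(55,\varphi(s))$, where
\[
\varphi(s)=15+3(s+\xi^*)_+\quad\text{for $\min$ and $\max$},\qquad
\varphi(s)=\max\big(20+2(s+\xi)_+,\ 6(s+\xi')_+\big)\quad\text{for the average.}
\]
As $\varphi$ is non-decreasing, $v_p=\max(J,5-s)$. So $v_p\le45$ on an interval whose right end is at $s=-40$, that is, at $x=\beta-10$.

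In all three cases, the minimum of $\varphi(s)-3s$ is $15+3\xi^*$. It is attained at $s=5$ for $\min$ and $\max$, and at $s=5+(\xi-3\xi')/2$ for the average. At that point $3\le s\le7$ and $24\le\varphi(s)\le36$, so $v_p=\varphi$. Hence this pair of pulses keeps the output alive exactly for $-40\le s\le10-\xi^*$. This is the pulse with end $\beta-10$ and datum $\xi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership is Theorem~\ref{thm:nexp}. For hardness, build the $D$ layers of gates. Each input wire of the first layer consists of the corresponding output of the last layer and one \emph{initial state}. An initial state belongs to Player 1 and has one action, available on $[H-45,H]$. Depending on the initial value of the rail, it is as follows, where $q_0$ is a new state.
\begin{itemize}
\item For $(z+i)/2$: rate $2$, and a reset to $q_0$ of cost $45+i$.
\item For $z$: rate $1$, and a reset to $q_0$ of cost $50$.
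\item For $0$: rate $1$, and a terminal action of cost $50$.
\end{itemize}
The states $q_0,q_1,q_2$ belong to Player 1 and have rate $2$. At time $0$ only, $q_0$ can move to $q_1$ at cost $-54$, and $q_1$ can move to $q_2$ at cost $54$. State $q_2$ has an action of cost $-55$ to the output of the last layer that carries the first rail of $\err$. The game has polynomial size. We ask whether Player 1 wins from $(q_0,0,1)$.

For $z\in[0,1]$, let $G_z$ be the game in which each reset is replaced by a terminal action that costs $z$ more. In $G_z$, each initial state is alive exactly on the pulse with end $H$ whose datum is the intended rail.

We claim that on $(H-iP,\infty)$, the signals entering the first layer consist of $i$ pulses, with ends $H,H-P,\dots$, which carry the rails after $0,\dots,i-1$ passes. This is trivial for $i=0$. Applying Lemma~\ref{lem:gate} $D$ times, and adding the initial pulse, takes us from $i$ to $i+1$.

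So the leftmost pulse that $q_2$ can use is $[\xi,50]$, with $\xi=z/2+u_T\err(z)$. From $(q_2,0)$, Player 1 wins exactly with the energies $e\ge2\xi$. Because of the capacity, at most one unit of energy survives the passage from $q_0$ to $q_2$. Therefore, in $G_z$,
\begin{equation}\label{eq:readout}
(q_0,0,e)\text{ is winning}\iff z+2u_T\err(z)\le\min(e,1).
\end{equation}

Suppose that $\err(z)=0$ for some $z\in[0,1]$. By \eqref{eq:readout}, the winning set of $G_z$ contains $(q_0,0,e)$ for all $e\ge z$. It is therefore an invariant of the original game, and Player 1 wins from $(q_0,0,1)$.

Conversely, suppose that Player 1 wins from $(q_0,0,1)$, and let $z=v_{q_0}(0)\le1$. Then $\Win$ is an invariant of $G_z$. By \eqref{eq:readout}, $z+2u_T\err(z)\le e$ for all $e>z$. So $\err(z)=0$.
\end{proof}

\section{Concluding remarks}

Both two-player problems left open in \cite{BFLMS08} are decidable, and they remain so with action costs. A capacity is a mild feature in untimed games. With one clock it makes the problem strictly harder, unless EXPTIME equals NEXPTIME.

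We have not determined the exact complexity of the problem without a capacity. We have also not treated unbounded clocks, or the variant in which time is required to diverge. Finally, our lower bound relies on actions that gain energy without resetting the clock. We expect that some such feature is needed.

\begin{conjecture}
For one-clock games with a capacity in which all action costs are zero, the energy problem is in EXPTIME.
\end{conjecture}

\end{document}
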